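\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\FO}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\pin}{\varphi_{\mathrm{in}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Two-variable logic with a hierarchy of transitive relations]{On the satisfiability problem for two-variable logic with a hierarchy of transitive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two-variable first-order logic over structures with finitely many transitive relations, subject to prescribed inclusions between these relations and their converses. For every such hierarchy we determine whether satisfiability is decidable. The answer is given by four forbidden configurations. Three of them were known to cause undecidability, and we prove the same for the fourth, a transitive relation contained in another. Every hierarchy that avoids all four is decidable.

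The positive part covers infinitely many new combinations of transitive and equivalence relations. Its smallest instance is the logic with one transitive relation, left open by Szwast and Tendera. Decidability persists when relations are required to be well-founded.
\end{abstract}

\keywords{two-variable logic, transitivity, equivalence relations, role hierarchies, decidability}
\subjclass[2020]{03B25, 03B70}

\maketitle

\section{Introduction}

Two-variable first-order logic, \FO, has the finite model property \cite{Mor75} and a \textsc{NExpTime}-complete satisfiability problem \cite{GKV97}. It cannot say that a relation is transitive. Modal logics, description logics and database applications all need such relations, so a long line of work asks how many of them can be built into the semantics before decidability is lost.

Satisfiability is decidable with one or two equivalence relations \cite{KO12,KMPT14} and with one or two linear orders \cite{Otto01,TZ22}. It is undecidable with three equivalences \cite{KO12}, with two transitive relations \cite{Kie05,Kaz06}, and with a transitive relation and an equivalence \cite{KT09}. For a single transitive relation, Szwast and Tendera \cite{ST18} proved decidability when existential quantifiers are guarded by transitive atoms, and showed that their narrow models do not suffice for the whole logic. Pratt-Hartmann \cite{PH18} solved the finite satisfiability problem. The general problem is still listed as open in \cite{MT24}.

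The negative results above concern independent relations. In applications the relations are usually ordered by inclusion, as in the role hierarchies of description logics, and this changes the picture. Fiuk, Kiero\'nski and Michielini \cite{FKM25} showed that a chain of nested equivalences of any length preserves decidability, while two such chains destroy it. In this paper we classify all patterns of inclusion.

A \emph{hierarchy} $\cH$ consists of finitely many \emph{special} binary symbols and a set of inclusions $R\sqsubseteq S$, where each side is a special symbol or the converse of one. An \emph{$\cH$-structure} interprets the special symbols as transitive relations satisfying these inclusions. It may also interpret arbitrary further unary and binary predicates.

We take $\sqsubseteq$ to be closed under reflexivity, transitivity and taking converses on both sides. A symbol $R$ is \emph{symmetric} if $R\sqsubseteq R^-$. As \FO{} expresses reflexivity, symmetric symbols account for equivalence relations. For special symbols, write $R\unlhd S$ if $R\sqsubseteq S$ or $R\sqsubseteq S^-$. If $R\unlhd S\unlhd R$, then $S$ always denotes $R$ or its converse and can be dropped. We therefore assume that $\unlhd$ is a partial order.

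\begin{definition}
A hierarchy is \emph{tame} if it contains none of the following.
\begin{enumerate}[(F1)]
\item Three pairwise $\unlhd$-incomparable symbols.
\item Symbols $E_1\lhd E_2$ and $F_1\lhd F_2$, with each $E_i$ incomparable to each $F_j$.
\item Two incomparable symbols, at least one of which is not symmetric.
\item Symbols $R\lhd S$ for which only one of $R\sqsubseteq S$ and $R\sqsubseteq S^-$ holds.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Satisfiability of \FO-sentences in $\cH$-structures is decidable if and only if $\cH$ is tame. One algorithm works for all tame hierarchies.
\end{theorem}

\begin{corollary}
\begin{enumerate}[(a)]
\item \FO{} with one transitive relation is decidable.
\item A hierarchy whose inclusions mention no converses is decidable exactly when it has at most one special symbol.
\item A hierarchy of equivalence relations is decidable exactly when it has width at most two and avoids \textup{(F2)}.
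\end{enumerate}
\end{corollary}

For example, a chain of equivalences may be combined with one independent equivalence. A transitive relation may lie above two independent equivalences, or below them. Arbitrarily many transitive relations $T_i$ may be nested if equivalences separate them, as in $T_1\sqsubseteq E_1\sqsubseteq T_2\sqsubseteq E_2\sqsubseteq T_3$. Figure~\ref{table} relates the theorem to earlier results.

\begin{figure}[tbh]
\centering\small
\begin{tabular}{|l|l|l|}\hline
\emph{Special relations}&\emph{Satisfiability}&\emph{Source}\\ \hline\hline
one or two equivalences&decidable&\cite{KO12}\\
a chain of equivalences&decidable&\cite{FKM25}\\
one transitive relation&decidable&this paper\\
every other tame hierarchy&decidable&this paper\\ \hline
(F1) three equivalences&undecidable&\cite{KO12}\\
(F2) two chains of equivalences&undecidable&\cite{FKM25}\\
(F3) a transitive relation and an equivalence&undecidable&\cite{KT09}\\
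(F4) two nested transitive relations&undecidable&this paper\\ \hline
\end{tabular}
\caption{Two-variable logic over hierarchies}\label{table}
\end{figure}

\noindent{\bf Outline of the proof.}
Unsatisfiability is recursively enumerable (r.e.) by the completeness theorem. For tame hierarchies we show that satisfiability is r.e.\ as well, by removing one maximal symbol at a time. A \emph{small block property} lets us treat the cliques of the removed relation as black boxes, assembled from blocks with bounded interfaces.

If there is one maximal symbol, the boxes must be arranged in a partial order. We describe such an order by a labelled linear order, called a \emph{chart}, together with functions that bound the positions of witnesses. The condition on these functions is monotone, and this makes their existence a first-order property of the chart. Rabin's theorem then applies.

If there are two maximal symbols, the boxes must be arranged in a bipartite graph with prescribed degrees, and we show that such a graph can be rebuilt from a finite \emph{scheme}. To prescribe the degrees, the induction has to carry statements of the form ``there are infinitely many cliques of this kind''.

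\medskip
Section~\ref{prel} contains the normal form and the small block property. Section~\ref{charts} deals with partial orders. Sections~\ref{dec} and~\ref{undec} prove the two directions of Theorem~\ref{main}. Section~\ref{disc} adds well-foundedness and lists what remains open.

\section{Preliminaries}\label{prel}

\subsection{Basic concepts and notation}
Signatures consist of unary and binary predicates, and equality is available. By $1$-types and $2$-types we mean complete atomic types of an element and of a pair of distinct elements. A \emph{clique} of a preorder $R$ is a class of the equivalence $R\cap R^-$. In a strict partial order, $a\sim b$ means that $a$ and $b$ are distinct and incomparable. ``Countable'' includes finite.

Except in Section~\ref{undec}, \emph{all special symbols denote preorders}. This loses no generality. Take a fresh unary predicate $R^\circ$ for each special $R$, and replace $Rxy$ by $(x\ne y\wedge Rxy)\vee(x=y\wedge R^\circ x)$. Add the axioms $\forall x\forall y\,(x\ne y\wedge Rxy\wedge Ryx\to R^\circ x)$, and $\forall x\,(R^\circ x\to S^\circ x)$ for $R\unlhd S$. The new sentence has a model with preorders exactly when the old one has a model with transitive relations.

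An \emph{extended sentence} over $\cH$ is an \FO-sentence $\varphi$ together with a finite set $\cI$ of pairs $(P,S)$, where $P$ is a unary predicate and $S$ is a $\unlhd$-maximal symbol. Such a pair says that infinitely many $S$-cliques contain an element satisfying $P$. By the L\"owenheim--Skolem theorem we may confine ourselves to countable models.

\subsection{Scott normal form}
After introducing fresh predicates in the usual way \cite{GKV97}, we may assume that $\varphi$ is
\[
\forall x\forall y\,\psi_0\;\wedge\;\bigwedge_{h=1}^m\forall x\,(W_hx\to\exists y\,\psi_h),
\]
where $m\ge1$, the $W_h$ are unary predicates and the $\psi_h$ are quantifier-free. By splitting conjuncts we also ensure that each $\psi_h$ with $h\ge1$ fixes the truth values of $Rxy$ and $Ryx$ for all special $R$. A witness $y$ is allowed to equal $x$.

\subsection{A small block property}
A \emph{layout} of a structure consists of an equivalence $G$, defined by a conjunction of special atoms, and a partition of each $G$-class into \emph{blocks}. We require that the special atoms between $G$-inequivalent elements depend only on their blocks.

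Each $\psi_h$ with $h\ge1$ implies either $Gxy$ or its negation, and we call the conjunct \emph{inner} or \emph{outer} accordingly. Let $\pin$ be $\varphi$ without its outer conjuncts.

Put $K=m+m^3$. A \emph{shape} is a nonempty sequence of $1$-types in which no type occurs more than $K$ times. There are finitely many shapes. A set of elements \emph{covers} a shape if it has a surjection onto the places of the shape that preserves $1$-types.

A \emph{link} from a shape $\sigma$ to a shape $\tau$ assigns a $2$-type to every pair consisting of a place of $\sigma$ and a place of $\tau$. These $2$-types must agree with the $1$-types, satisfy $\psi_0$ in both directions, and all contain the same special atoms. A \emph{need} of $\sigma$ is a pair $(i,h)$ such that the conjunct $h$ is outer and $W_h$ belongs to the $i$th type of $\sigma$. A link \emph{meets} this need if one of its $2$-types at place $i$ satisfies $\psi_h$. Let $M\ge1$ bound the number of needs of any shape.

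A \emph{linkage} assigns a shape to every block and a link to every ordered pair of $G$-inequivalent blocks. The link must have the special atoms that hold between the two blocks, and opposite pairs must receive converse links. Every need of every block must be met by one of its links.

The next lemma is a variant of the small substructure property of \cite{KO12} and of the small clique property of \cite{ST18}. It bounds only what a block shows to the outside. The block itself may have to be infinite.

\begin{lemma}\label{blocks}
\begin{enumerate}[(a)]
\item Every countable model of $\varphi$ with a layout has a linkage in which each block covers its shape.
\item If a structure has such a linkage and every $G$-class satisfies $\pin$, then the non-special atoms between $G$-inequivalent elements can be redefined so that $\varphi$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), pull the links back along the covering surjections.

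For (a), disregard the $2$-types inside $G$-classes and fix witnesses for all outer conjuncts. Let $B$ be the set of elements of one $1$-type in one block, and suppose $|B|>K$. Choose $B_1\subseteq B$ of size $m$. Let $W$ be the set of witnesses of elements of $B_1$, and let $B_2$ be the set of witnesses in $B$ of elements of $W$. Then $|B_1\cup B_2|\le K$.

Consider an element $a\notin W$ outside the $G$-class of $B$, and let $b_1,\dots,b_r$ be its distinct witnesses in $B$. Choose distinct $b_1',\dots,b_r'\in B_1$. Give $(a,b_i')$ the former $2$-type of $(a,b_i)$, and use $b_i'$ as a witness in place of $b_i$. Having done this for every such $a$, delete $B\setminus(B_1\cup B_2)$. No special atom changes, and $\psi_0$ still holds. Every remaining element has its witnesses, because no element of $B_1$ had a witness outside $W$.

Treat the countably many sets $B$ in turn. The $2$-type of a pair changes at most twice. A witness moves at most once, and it is never deleted afterwards. Hence the process has a limit, from which we read off the shapes and links.
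\end{proof}

\section{Charts of partial orders}\label{charts}

An \emph{order problem} consists of:
\begin{itemize}
\item a finite set $\Gamma$ of colours;
\item a set of \emph{allowed} triples $(\gamma,d,\delta)\in\Gamma\times\{<,>,\sim\}\times\Gamma$, closed under reversal;
\item for each colour, finitely many \emph{requirements}, each a subset of $\{<,>,\sim\}\times\Gamma$;
\item finitely many \emph{size conditions}, each saying that a given set of colours is used at least once, or infinitely often.
\end{itemize}
A \emph{solution} is a nonempty countable strict partial order with a colouring $c$ that satisfies the size conditions and the following two conditions. Whenever $a\mathrel d b$, the triple $(c(a),d,c(b))$ is allowed. For every element $a$ and every requirement of $c(a)$, there are $b$ and $d$ with $a\mathrel d b$ such that $(d,c(b))$ belongs to the requirement.

\begin{theorem}\label{order}
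It is decidable whether an order problem has a solution.
\end{theorem}

\subsection{Charts}
Call colours $\gamma,\delta$ \emph{dependent} if $(\gamma,\sim,\delta)$ is not allowed. This relation is symmetric.

Consider a nonempty countable linear order $\prec$, whose elements we call \emph{positions}. Let each position $p$ carry the following labels:
\begin{itemize}
\item a colour $c(p)$ and two sets of colours $U(p),D(p)$, which together form the \emph{sort} of $p$;
\item two sets of sorts $R(p),L(p)$, which together with the sort form the \emph{class} of $p$;
\item two sets of classes $\cU(p),\cD(p)$.
\end{itemize}
There are finitely many possible labels. We write $D(s)$, $R(\mu)$ and so on for the components of a sort $s$ or a class $\mu$. The intended meaning of the labels is given in the proof of Lemma~\ref{necessary}.

We use three relations between positions.
\begin{itemize}
\item $p\leadsto q$ if $p\preceq q$ and their colours are dependent.
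\item $p\lesssim q$ if $c(p)=c(q)$, and either $p\preceq q$ or no $r$ satisfies $q\leadsto r\leadsto p$.
\item $p\ll q$ if $p\prec q$ and
\[
\begin{aligned}
\{c(q)\}\cup U(q)&\subseteq U(p),&\quad \cU(q)&\subseteq\cU(p),\\
\{c(p)\}\cup D(p)&\subseteq D(q),&\quad \cD(p)&\subseteq\cD(q).
\end{aligned}
\]
\end{itemize}
The relation $\ll$ is transitive. The \emph{dual} of a statement is obtained by reversing all these relations and exchanging $U$ with $D$, $\cU$ with $\cD$, and $R$ with $L$.

\begin{lemma}\label{later}
For positions $p,q$ of the same colour, the following are equivalent: $p\lesssim q$; every $\leadsto$-successor of $q$ is one of $p$; every $\leadsto$-predecessor of $p$ is one of $q$. In particular, $\lesssim$ is a total preorder on each colour.
\end{lemma}

\begin{proof}
If $p\preceq q$, all three hold. Let $q\prec p$. If no $r$ satisfies $q\leadsto r\leadsto p$, then each position whose colour is dependent with $c(p)$ lies strictly before $q$ or strictly after $p$, and again all three hold. If there is such an $r$, then $q$ has a successor that $p$ lacks, namely $r$ if $r\ne p$, and $q$ itself if $r=p$. The case of predecessors is dual.
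\end{proof}

The equivalence classes of $\lesssim$ play the part of the blocks in the factorizations of \cite{PH18}.

\begin{definition}
A labelled linear order as above is a \emph{chart} if the following hold for all positions $p,q$.
\begin{enumerate}[(C1)]
\item The colours of the classes in $\cU(p)$ are exactly those in $U(p)$. For each $\mu\in\cU(p)$ and each position $r$ with the colour of $\mu$, there is a position $r'$ of class $\mu$ with $p\ll r'$ and $r\lesssim r'$. The dual holds as well.
\item If $p\leadsto q$ and $p\ne q$, then $p\ll q$.
\item The triple $(c(p),<,\gamma)$ is allowed for all $\gamma\in U(p)$.
\item Each requirement of $c(p)$ contains $(<,\gamma)$ for some $\gamma\in U(p)$, or $(>,\gamma)$ for some $\gamma\in D(p)$, or $(\sim,\gamma)$ for the colour $\gamma$ of some sort in $R(p)\cup L(p)$. The colouring of positions satisfies the size conditions.
\end{enumerate}
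\end{definition}

\subsection{Guides}
Supplying comparable witnesses creates new comparabilities, and these may destroy incomparable witnesses. We control this by bounds on the positions of both kinds of witness.

A \emph{right duty} of $p$ is a pair $(*,s)$ with $s\in R(p)$, or a pair $(\mu,s)$ with $\mu\in\cD(p)$ and $s\in R(\mu)$. A duty of the first kind concerns an incomparable witness for $p$ itself. One of the second kind concerns an incomparable witness for an element below $p$. Left duties are dual.

\begin{definition}
A \emph{guide} for $p$ consists of the following positions.
\begin{itemize}
\item For $\gamma\in U(p)$, a position $a_\gamma\succ p$ of colour $\gamma$. For $\gamma\in D(p)$, a position $b_\gamma\prec p$ of colour $\gamma$.
\item For each right duty $o=(\mu,s)$, positions $e_o\prec n_o$. Here $n_o$ has sort $s$, while $e_o=p$ if $\mu=*$ and $e_o$ has class $\mu$ otherwise. In addition, for each $\gamma\in D(s)$, a position $n_{o,\gamma}$ of colour $\gamma$.
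\item The dual entries for each left duty.
\end{itemize}
One guide \emph{improves} another if its entries $a_\gamma$ and its entries for left duties are no earlier, and all its other entries are no later.
\end{definition}

Finitely many guides for $p$ have a common improvement, obtained by taking the best value in each entry.

Suppose that every position has been given a guide. Put
\[
\Out(p)=\{p\}\cup\{a_\gamma(p):\gamma\in U(p)\},\qquad
\In(p)=\{p\}\cup\{b_\gamma(p):\gamma\in D(p)\}.
\]
For a right duty $o$, let $\In_o(p)$ consist of $n_o(p)$ and all $n_{o,\gamma}(p)$. For a left duty, $\Out_o(p)$ is defined in the same way. For sets of positions, $X\leadsto Y$ means that $x\leadsto y$ for some $x\in X$ and $y\in Y$. A \emph{route} from $X$ to $Y$ is a sequence $x_1,\dots,x_k$ of positions such that
\[
X\leadsto\In(x_1),\quad \Out(x_1)\leadsto\In(x_2),\quad\dots,\quad\Out(x_k)\leadsto Y.
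\]
For $k=0$ this reads $X\leadsto Y$. The guides are \emph{safe} if, for all $p$, there is no route from $\Out(p)$ to $\In_o(p)$ for a right duty $o$, and none from $\Out_o(p)$ to $\In(p)$ for a left duty $o$.

\begin{lemma}\label{necessary}
If the order problem has a solution, then it has a chart with safe guides.
\end{lemma}

\begin{proof}
Let $\prec$ be a linear extension of the order $<$ of a solution. Then $p\leadsto q$ implies $p\le q$. Let $U(p)$ be the set of colours strictly above $p$. Let $R(p)$ be the set of sorts of the elements $q\succ p$ with $q\sim p$. Let $\cU(p)$ be the set of classes $\mu$ whose members above $p$ are $\lesssim$-cofinal in the colour of $\mu$. Define $D$, $L$ and $\cD$ dually. Then $p<q$ implies $p\ll q$, and (C2)--(C4) hold.

For (C1) we only have to check that each $\gamma\in U(p)$ is the colour of a class in $\cU(p)$. Take $q>p$ of colour $\gamma$, and any $r$ of that colour. Either $r\lesssim q$, or $q\leadsto r'\leadsto r$ for some $r'$, in which case $p<r$. So the elements of colour $\gamma$ above $p$ are $\lesssim$-cofinal. They fall into finitely many classes, and the part in one of these classes is cofinal too.

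Choose $a_\gamma(p)>p$ and $b_\gamma(p)<p$. For a right duty $o$, choose $e_o\le p$, then $n_o\sim e_o$ with $e_o\prec n_o$, and then $n_{o,\gamma}<n_o$, all with the prescribed labels. A route from $\Out(p)$ to $\In_o(p)$ would give $e_o\le p\le n_o$, which is false. Left duties are dual.
\end{proof}

Safety quantifies over functions. The next lemma removes this quantifier. The sentence used is one of the first-order approximations to a branching quantifier considered by Barwise \cite{Bar76}. Monotonicity makes a single approximation exact.

\begin{lemma}\label{firstorder}
One can compute a first-order sentence that holds in a chart exactly when the chart has safe guides.
\end{lemma}

\begin{proof}
Write the steps of a route as $u_0\leadsto v_1,\dots,u_k\leadsto v_{k+1}$, where $v_i\in\In(x_i)$ and $u_i\in\Out(x_i)$ for $1\le i\le k$. Then $v_i\preceq u_i$. If $i<j$ and $c(u_i)=c(u_j)$, then $u_i\leadsto v_{j+1}$ and the route can be shortened. Hence, if safety fails, the failure involves the guides of at most $g=|\Gamma|$ positions.

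Represent guides by tuples of a fixed length. Let $\theta(x_1,\bar y_1,\dots,x_g,\bar y_g)$ say that each $\bar y_i$ is a guide for $x_i$, and that no route of length less than $g$ formed from these guides violates safety. This is a first-order formula. We claim that
\[
\forall x_1\exists\bar y_1\cdots\forall x_g\exists\bar y_g\;\theta
\]
is the required sentence. Safe guides clearly make it true.

Conversely, let $f_j(x_1,\dots,x_j)$, for $j\le g$, be Skolem functions for the sentence. Enumerate the positions. Give $p$ a common improvement of all values $f_j(x_1,\dots,x_j)$ in which $x_j=p$ and no $x_i$ comes after $p$ in the enumeration. There are finitely many such values.

Suppose that these guides are unsafe. List the positions involved as $x_1,\dots,x_g$ in the order of the enumeration, with repetitions if necessary. The guide given to $x_j$ improves $f_j(x_1,\dots,x_j)$. Each step $u\leadsto v$ of a route survives when $u$ is moved left and $v$ is moved right within their colours. So the offending route also exists for the Skolem values, contrary to $\theta$.
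\end{proof}

\subsection{Construction of a solution}

\begin{lemma}\label{sufficient}
If there is a chart with safe guides, then the order problem has a solution.
\end{lemma}

\begin{proof}
We build a forest in which each node $u$ has a position $p_u$ and the colour of that position. There is one root at every position. For a node $u$, take all entries of the guides of $p_x$, where $x$ ranges over $u$ and its ancestors. Let $X_u$ be the finite set consisting of these entries and the entries of their own guides. The node $u$ receives the following children.
\begin{itemize}
\item For each $\mu\in\cU(p_u)$, an \emph{upper child} at a position $q$ of class $\mu$ such that $p_u\ll q$, and $r\lesssim q$ for all $r\in X_u$ of that colour. Such a $q$ exists by (C1). \emph{Lower children} are dual.
\item For each $s\in R(p_u)$, a \emph{right child}, placed as described next. \emph{Left children} are dual.
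\end{itemize}
A \emph{lower descendant} of $x$ is a node reached from $x$ by one or more steps to lower children, and upper descendants are defined likewise. Let $\mu$ be the class of $p_u$. Call a pair $(x,o)$ \emph{relevant} to the right child for $s$ if $x=u$ and $o=(*,s)$, or if $u$ is a lower descendant of $x$ and $o=(\mu,s)$. In the second case $\mu\in\cD(p_x)$, since $\cD$ can only shrink on passing to a lower child. So $o$ is always a right duty of $p_x$. The child is placed at the earliest of the positions $n_o(p_x)$ with $(x,o)$ relevant.

Draw a \emph{tree edge} from each node to its upper children, and from each lower child to its parent. Draw a \emph{forced edge} from $u$ to $v$ whenever $p_u\leadsto p_v$. By (C2), every edge from $u$ to $v$ either satisfies $p_u\ll p_v$ or is a forced edge between nodes at the same position. In the latter case the reverse edge is present too, and we identify the two nodes. Reachability then gives a strict partial order $<$ in which $u<v$ implies $p_u\ll p_v$.

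Comparable pairs are allowed by (C3). Incomparable pairs are allowed because nodes with dependent colours are joined by an edge. The size conditions hold because of the roots. By (C1) and (C4), the children satisfy all requirements, provided that right and left children are incomparable with their parents. By duality it suffices to prove this for a right child $z'$ of a node $z$. We work with paths in the graph before identification.

A path of tree edges from $v$ to $u$ first passes from lower children to their parents, until it reaches a node $x$, and then passes from parents to upper children. Call $x$ its \emph{pivot}. If $u\ne x$, then $\gamma=c(p_u)$ lies in $U(p_x)$, and $a_\gamma(p_x)\lesssim p_u$ by construction. The dual holds for $v$. Lemma~\ref{later} therefore gives, for all positions $r$,
\begin{equation}\label{pivot}
r\leadsto p_v\ \Rightarrow\ \{r\}\leadsto\In(p_x),\qquad
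p_u\leadsto r\ \Rightarrow\ \Out(p_x)\leadsto\{r\}.
\end{equation}
Tree edges alone do not connect $z$ and $z'$, so a path between them in either direction contains a forced edge.

\medskip\noindent\emph{There is no path from $z$ to $z'$.}
Cut such a path at its forced edges, and let $x$ be the pivot of the first piece. Then $z$ is $x$ or a lower descendant of $x$, so some pair $(x,o)$ is relevant to $z'$.

The last piece has pivot $z'$, because $z'$ is not an upper child. So it starts at a node $v$ that is $z'$ or a lower descendant of $z'$. In the first case $p_v\lesssim n_o(p_x)$, by the placement of $z'$. In the second case $\gamma=c(p_v)$ lies in $D(p_{z'})=D(s)$, where $s$ is the sort named in $o$. As $x$ is an ancestor of $v$, we then have $p_v\lesssim n_{o,\gamma}(p_x)$. In both cases $r\leadsto p_v$ implies $\{r\}\leadsto\In_o(p_x)$.

By \eqref{pivot}, the pivots of the intermediate pieces now give a route from $\Out(p_x)$ to $\In_o(p_x)$. This contradicts safety.

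\medskip\noindent\emph{There is no path from $z'$ to $z$.}
Let $p_{z'}=n_o(p_x)$ with $(x,o)$ relevant, and put $e=e_o(p_x)$, so that $e\prec p_{z'}$. Positions never decrease along a path. This settles the case $x=z$, where $e=p_z$.

Otherwise $z$ is a lower child, $e$ has the class of $p_z$, and $p_z\lesssim e$. Consider the last forced edge of the path, say from $u$ to $v$. Then $v$ is $z$ or a lower descendant of $z$. In the latter case $\gamma=c(p_v)\in D(e)$ and $p_v\lesssim b_\gamma(e)$, since the guide of $e$ was taken into account when $v$ was placed. In both cases $\{p_u\}\leadsto\In(e)$. Hence $p_u\preceq e\prec p_{z'}$, although the path leads from $z'$ to $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Rabin \cite{Rab69} proved that it is decidable whether a monadic second-order sentence holds in some countable linear order with unary predicates. Being a chart is expressible by such a sentence: the only condition that is not first-order is that certain sets be infinite. Now apply Lemmas~\ref{necessary}, \ref{firstorder} and~\ref{sufficient}.
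\end{proof}

\section{Decidability for tame hierarchies}\label{dec}

\begin{proposition}\label{re}
The satisfiable extended sentences over a tame hierarchy $\cH$ form an r.e.\ set, uniformly in $\cH$.
\end{proposition}

We use induction on the number of special symbols. With none, the problem is satisfiability for plain \FO. Otherwise, by (F1), there are one or two maximal symbols. Deleting symbols from a tame hierarchy leaves a tame hierarchy. Fix an extended sentence $(\varphi,\cI)$ with $\varphi$ in normal form.

We shall express statements about shapes using fresh unary predicates. One predicate for each shape labels the cliques, and one for each place marks elements that occupy that place. In this way \FO{} says that a clique covers its shape, or has exactly that shape. To say that exactly $n$ cliques have a given label, we use $n$ further predicates, each holding on precisely one clique. For $n=\infty$ we use a pair in $\cI$.

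\subsection{One maximal symbol}\label{one}
Let $T$ be the greatest symbol, and let $\cH'$ be $\cH$ without $T$. If $T$ is symmetric, add this to $\psi_0$. By (F4), every other special relation is contained in $T\cap T^-$. So an $\cH$-structure is a preorder $T$ with an $\cH'$-structure on each clique. Take the cliques both as $G$-classes and as blocks. Links between them have one of the \emph{directions} $<$, $>$, $\sim$.

Call a shape \emph{admissible} if it is covered by an $\cH'$-structure satisfying $\pin$, with all $T$-atoms read as true. By induction, admissibility is r.e.

A \emph{linked order} is a nonempty countable partial order with a shape at each point and a link of the appropriate direction for each pair of distinct points. All needs must be met, and for each $(P,T)\in\cI$ infinitely many points must have a shape in which $P$ holds at some place. By Lemma~\ref{blocks}, $(\varphi,\cI)$ is satisfiable exactly when there is a linked order with admissible shapes. The next lemma therefore completes this case. Its proof uses the cyclic choice of witnesses from \cite{GKV97}.

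\begin{lemma}\label{linkedorder}
Given a set $\Sigma$ of shapes, it is decidable whether there is a linked order with shapes in $\Sigma$.
\end{lemma}

\begin{proof}
Guess disjoint sets $\Sigma_0,\Sigma_1\subseteq\Sigma$ such that every shape in $\Sigma_1$ has a link to itself. Call the shapes in $\Sigma_0$ \emph{royal}. A colour consists of a shape $\sigma\in\Sigma_0\cup\Sigma_1$ and a recorded link from $\sigma$ to each royal shape other than $\sigma$.

A link between the shapes of two colours is \emph{eligible} if these are not the same royal shape, and the link agrees with whatever either colour records for the shape of the other. Define an order problem as follows.
\begin{itemize}
\item The triple $(\gamma,d,\delta)$ is allowed if there is an eligible link of direction $d$ from $\gamma$ to $\delta$.
\item Each need of the shape of $\gamma$ gives a requirement, consisting of the pairs $(d,\delta)$ for which such a link meets the need.
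\item The size conditions express $\cI$ and say that every royal shape occurs.
\end{itemize}
A linked order solves this problem when $\Sigma_0$ consists of the shapes that occur once and $\Sigma_1$ of those that occur more often.

Conversely, take a solution. Replace each non-royal point $p$ by copies $(p,i,j)$, with $i\in\Z_3$ and $1\le j\le M$. Fix a link from its shape to itself and use it between these copies. Make the copies an antichain if that link has direction $\sim$, and a chain otherwise. Copies of different points inherit the order.

For a pair involving a royal point the eligible link is unique, and we use it. Suppose that the requirement for the $n$th need of a non-royal point $p$ is satisfied by a non-royal point $q$. Put a link meeting that need from every $(p,i,j)$ to $(q,i+1,n)$. No pair receives two links, since $i+2\ne i$ in $\Z_3$. Give each remaining pair any eligible link of the right direction. The result is a linked order, and Theorem~\ref{order} finishes the proof.
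\end{proof}

\subsection{Two maximal symbols}
Let $E$ and $F$ be the maximal symbols. By (F3) both are symmetric. If some symbol other than $E$ were below $E$ only, and some symbol other than $F$ were below $F$ only, we would have (F2). So we may assume that every symbol except $F$ is contained in $E$. Let $\cH'$ be $\cH$ without $E$, and note that $F$ is maximal in $\cH'$.

Take $G=E$, and let the blocks be the classes of $E\cap F$. Between different $E$-classes there are only \emph{$F$-links}, in which $F$ is the only special relation that holds, and \emph{free links}, in which none holds. A need is an \emph{$F$-need} if its conjunct prescribes $Fxy$, and \emph{free} otherwise.

As in \cite{KO12,KMPT14}, we view a structure as a simple bipartite graph. The left vertices are the $E$-classes, the right vertices are the $F$-classes, and the edges are the blocks. When the edges carry shapes, the \emph{degree} of a vertex is the vector $d$ giving the number $d(\sigma)\in\N\cup\{\infty\}$ of incident edges of each shape $\sigma$. A nonzero vector $d$ is
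\begin{itemize}
\item \emph{left-admissible} if some $\cH'$-structure satisfies $\pin$, with $E$ read as true, and its $F$-classes can be assigned shapes that they cover, with $d(\sigma)$ classes assigned to each $\sigma$;
\item \emph{right-admissible} if a family with $d(\sigma)$ blocks of each shape $\sigma$ can be joined pairwise by $F$-links that meet all its $F$-needs.
\end{itemize}
The first condition is the satisfiability of an extended sentence over $\cH'$. The second is the satisfiability of an extended sentence over the hierarchy with the single symmetric symbol $E$, whose classes are the blocks. By induction, both are r.e.

Two edges are \emph{apart} if they have no common endpoint. A \emph{linked graph} is a nonempty countable simple bipartite graph with shapes on its edges and a free link for each pair of apart edges, such that:
\begin{itemize}
\item every degree is admissible for its side, and all free needs are met;
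\item for each $(P,E)\in\cI$, infinitely many left vertices lie on an edge in whose shape $P$ holds at some place, and likewise for $(P,F)$ and right vertices.
\end{itemize}
By Lemma~\ref{blocks}(a), a model yields a linked graph. Conversely, given a linked graph, replace each left vertex by a structure witnessing its admissibility, and identify the $F$-classes of this structure with the edges at that vertex. Extend $F$ by relating all elements whose edges share their right endpoint. This does not change $F$ inside an $E$-class, because the graph is simple. Right-admissibility provides the $F$-links, and Lemma~\ref{blocks}(b) gives a model. It remains to show that the existence of a linked graph is r.e.

A finite colouring of the edges is \emph{clean} if each colour class is a single edge, is an infinite star, or contains infinitely many pairwise apart edges. The \emph{centres} of the colour are both endpoints in the first case, and the centre of the star in the second. In the third case there are none.

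\begin{lemma}\label{clean}
Every finite colouring has a clean refinement. In a clean colouring, any two colours without a common centre, possibly equal, occur on two apart edges.
\end{lemma}

\begin{proof}
A colour class without infinitely many pairwise apart edges is covered by the endpoints of a finite maximal matching. Split it into stars, and split the finite stars into single edges.

Now let $\theta,\theta'$ have no common centre. If $\theta$ has no centre, a given $\theta'$-edge meets at most two of infinitely many pairwise apart $\theta$-edges. The case of two single edges is clear. Up to symmetry, the remaining case is that $\theta$ is a star with centre $v$. Then some $\theta'$-edge misses $v$, and so meets at most one $\theta$-edge.
\end{proof}

\begin{lemma}\label{finiteY}
The links of a linked graph can be chosen so that, for some finite set $Y$ of edges, every free need is met by a link to an edge in $Y$.
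\end{lemma}

\begin{proof}
Take a clean refinement of the colouring by shapes, and call an edge \emph{royal} if it is alone in its colour. From each infinite colour select three disjoint layers of $M+2$ edges, indexed by $\Z_3$. Select pairwise apart edges if the colour has no centre. Give each selected edge the index of its layer, and every other non-royal edge the index $0$.

Suppose that a need of a non-royal edge $e$ of index $i$ is met by a link to a non-royal edge of colour $\theta$. The centre of $\theta$, if there is one, is not on $e$. So at least $M$ edges in layer $i+1$ of $\theta$ are apart from $e$. Put a copy of the link between $e$ and one of them, using different edges for different needs. No pair is assigned twice, and links involving royal edges are unchanged. Let $Y$ consist of the layers, the royal edges, and one edge meeting each free need of each royal edge.
\end{proof}

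We now define the finite certificates.

\begin{definition}
A \emph{scheme} consists of a finite set $\Theta$ of colours, each with a shape, and a finite nonempty simple bipartite graph $S$ with edges coloured by $\Theta$. The vertices of $S$ are divided into \emph{fixed} and \emph{repeated} ones, and no two repeated vertices are adjacent. Each colour has a set of fixed vertices as its centres, at most one on each side. Each vertex $v$ has a vector $d_v\in(\N\cup\{\infty\})^\Theta$, which is admissible for its side when colours of equal shape are added up.

Let $S^\infty$ be obtained by replacing each repeated vertex by countably infinitely many copies with the same neighbours. We require the following.
\begin{enumerate}[(S1)]
\item If $\theta$ has centres, then they lie on every $\theta$-edge, and every vertex $v$ of $S^\infty$ has exactly $d_v(\theta)$ incident $\theta$-edges.
\item If $\theta$ has no centre, then $\theta$-edges of $S$ join fixed vertices, and each vertex $v$ has at most $d_v(\theta)$ of them. If it has fewer, then some repeated vertex $u$ on the other side has $d_u(\theta)>0$ and is not adjacent to $v$.
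\item Any two colours without a common centre have a free link between their shapes.
\item The scheme specifies a set $Y$ of edges, where the colour $\theta_y$ of each $y\in Y$ has two centres. Whenever $d_v(\theta)=0$ for both endpoints $v$ of $y\in Y$, it specifies a free link $\ell(\theta,y)$ from the shape of $\theta$ to that of $y$. The links $\ell(\theta_y,y')$ and $\ell(\theta_{y'},y)$ are converse when both are specified. Each free need of the shape of each $\theta$ is met by some $\ell(\theta,y)$.
\item For $(P,E)\in\cI$, some repeated left vertex $u$ has $d_u(\theta)>0$ for a colour $\theta$ in whose shape $P$ holds at some place. The same holds for $(P,F)$ on the right.
\end{enumerate}
\end{definition}

Conditions (S1)--(S5) are decidable and admissibility is r.e., so the existence of a scheme is r.e.

\begin{lemma}\label{scheme}
There is a linked graph if and only if there is a scheme.
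\end{lemma}

\begin{proof}
Take a linked graph and a set $Y$ as in Lemma~\ref{finiteY}. Colour each edge by the following data: its shape, its identity if it belongs to $Y$, the endpoints of $Y$-edges that it contains, and its links to the $Y$-edges apart from it. Let $\Theta$ be a clean refinement of this colouring. The fixed vertices are all the centres. Choose finitely many other vertices as the repeated ones, so as to include
\begin{enumerate}[(i)]
\item for each colour and each side on which it has infinitely many endpoints, one of these endpoints;
\item for each fixed vertex $v$ and each colour $\theta$, a non-fixed $\theta$-neighbour of $v$, if there is one.
\end{enumerate}
Let $S$ contain all edges between fixed vertices, and those edges between a fixed and a repeated vertex whose colour has a centre. Let $d_v$ be the degree of $v$ in the original graph, counted by colours.

For (S1), all relevant edges are retained except those at the centre of a star, and by (i) that centre has infinitely many in $S^\infty$. For (S2), use (i) if $v$ is repeated and (ii) if $v$ is fixed. In the latter case the original edge $vu$ has colour $\theta$ and the graph is simple, so $u$ and $v$ are not adjacent in $S$. Condition (S3) follows from Lemma~\ref{clean}. The colours record the data needed for (S4), and (S5) follows from (i).

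Conversely, take a scheme and add edges to $S^\infty$ one at a time. At each step pick a vertex $v$ and a colour $\theta$ such that $v$ has fewer than $d_v(\theta)$ edges of that colour. By (S1), $\theta$ has no centre. Take $u$ as in (S2), and join $v$ by a $\theta$-edge to a copy of $u$ that has not yet received a new edge. The graph stays simple and no prescribed degree is exceeded. If the pairs $(v,\theta)$ are scheduled fairly, every vertex has exactly its prescribed degree in the limit.

When $\ell(\theta,y)$ is specified, every $\theta$-edge is apart from $y$, and we join it to $y$ by that link. By (S4) this is consistent and meets all free needs. Any other two apart edges have colours without a common centre, so (S3) supplies a link for them. Finally, (S5) gives $\cI$.
\end{proof}

\subsection{Decidability}
Lemmas~\ref{linkedorder} and~\ref{scheme} complete the induction, and all the reductions are effective in $\cH$. This proves Proposition~\ref{re}. The class of $\cH$-structures has a finite first-order axiomatization, so unsatisfiability of \FO-sentences in this class is also r.e. Running both procedures in parallel decides satisfiability. This is the positive half of Theorem~\ref{main}.

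\section{Undecidability for the remaining hierarchies}\label{undec}

\subsection{Two nested transitive relations}
The following argument uses rows with cyclically repeating colours, as does the infinity axiom in \cite[Section~5]{ST18}.

\begin{theorem}\label{nested}
Satisfiability for \FO{} with two transitive relations, one contained in the other, is undecidable. This holds even if all other predicates are unary.
\end{theorem}

\begin{proof}
We reduce from the problem of tiling the plane with a finite set of Wang tiles \cite{Ber66}. By compactness, the plane can be tiled exactly when the quadrant $\N^2$ can.

Write the two relations as ${<_1}\subseteq{<}$. Call $(x,y)$ \emph{thin} if $x<y$ but not $x<_1y$. Transitivity of $<_1$ gives:
\begin{equation}\label{thin}
\text{if $x<u<y$ and $(x,y)$ is thin, then $(x,u)$ or $(u,y)$ is thin.}
\end{equation}
Unary predicates assign to each element $x$ a column colour $i(x)\in\Z_3$, a row colour $j(x)\in\Z_2$, and three tiles $l(x),t(x),r(x)$. Our sentence says the following.
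\begin{itemize}
\item The relation $<$ is irreflexive, and distinct elements with the same row colour are $<$-comparable.
\item Along a thin pair, $(i,j)$ increases by $(1,0)$ or by $(0,1)$. The pair is called \emph{horizontal} or \emph{vertical} accordingly.
\item Every element has a horizontal and a vertical successor, and a horizontal and a vertical predecessor.
\item If $(x,y)$ is horizontal, then $r(x)=t(y)$, $l(y)=t(x)$, and $t(x),t(y)$ match horizontally. If it is vertical, then $t(x),t(y)$ match vertically.
\end{itemize}

A tiling of $\Z^2$ gives a model. Let $(a,b)<(a',b')$ for distinct points if $b'\ge b+2$, or if $b'\in\{b,b+1\}$ and $a\le a'$. This is a strict partial order, and the pairs $((a,b),(a+1,b))$ and $((a,b),(a,b+1))$ have nothing between them. Deleting these pairs therefore leaves a transitive relation $<_1$. Colour each point by its coordinates modulo $3$ and $2$. Let $t$ be its tile, and let $l,r$ be the tiles of its left and right neighbours.

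Conversely, take any model. We need two observations.

(a) \emph{If $(x,y)$ is horizontal, no $u$ with $j(u)=j(x)$ and $i(u)=i(x)+2$ lies between $x$ and $y$.} The colours would prevent both $(x,u)$ and $(u,y)$ from being thin, contrary to \eqref{thin}.

(b) \emph{Let $(x,x')$ and $(y,y')$ be vertical, with $j(x)=j(y)$ and $i(x)\ne i(y)$. Then $x<y$ if and only if $x'<y'$.} Otherwise, up to symmetry, $x<y<y'<x'$. The colours prevent $(y,x')$ and $(x,y')$ from being thin. By \eqref{thin}, both $(x,y)$ and $(y',x')$ are then thin. So $i(y)=i(x)+1$ and $i(x)=i(y)+1$, which is impossible in $\Z_3$.

A \emph{row} is a sequence $(a_n)_{n\in\Z}$ whose consecutive pairs are horizontal. Given a row, choose a row $(c_n)$ such that $(a_0,c_0)$ is vertical. Put $z_0=a_0$, and for $n>0$ let $z_n$ be a vertical predecessor of $c_n$. Then $z_n$ has the colours of $a_n$. We show by induction that
\[
a_{n-1}<z_n<a_{n+1}\qquad(n\ge0).
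\]
The case $n=0$ is clear. Assume the claim for $n$. By (b), $a_{n-1}<z_n<z_{n+1}$. By (a), $z_{n+1}$ is not between $a_{n-1}$ and $a_n$, so $a_n<z_{n+1}$. Suppose that $a_{n+2}<z_{n+1}$. Then $z_n<a_{n+2}<z_{n+1}$, and by (b) a vertical successor of $a_{n+2}$ lies between $c_n$ and $c_{n+1}$. This contradicts (a). Hence $z_{n+1}<a_{n+2}$.

If $z_n<a_n$, then \eqref{thin} makes $(a_{n-1},z_n)$ horizontal, so $t(z_n)=r(a_{n-1})=t(a_n)$. If $a_n<z_n$, then likewise $t(z_n)=l(a_{n+1})=t(a_n)$. Thus $t(a_n)$ and $t(c_n)$ match vertically for all $n\ge0$. Repeating the construction row by row tiles $\N^2$.
\end{proof}

\subsection{The other configurations}
Satisfiability is undecidable for \FO{} with three equivalence relations \cite{KO12}, and with one transitive relation and one equivalence \cite{KT09}. The result for two chains is from \cite{FKM25}. We give the short argument, since we need chains of length exactly two.

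\begin{proposition}\label{twochains}
Satisfiability for \FO{} with equivalences $E_1\subseteq E_2$ and $F_1\subseteq F_2$ is undecidable.
\end{proposition}

\begin{proof}
Take a deterministic two-counter machine whose states are even or odd, where the initial state is even and each step changes the parity. Halting from empty counters is undecidable for such machines \cite{Min67}.

Call the classes of $E_2\cap F_2$ \emph{cells}. Each element carries a state, constant on its cell, and may be a token of one of the counters. A cell with finitely many tokens thus encodes a configuration. The sentence says that some cell encodes the initial configuration and that no halting state occurs. It also says that elements of equal parity related by $E_2$ or $F_2$ share a cell, and that distinct elements of a cell are related by neither $E_1$ nor $F_1$.

For each even cell $C$ the sentence demands an odd cell $C'$ in the same $E_2$-class. That class is then $C\cup C'$, and $E_1$ is a partial bijection between $C$ and $C'$. A token is \emph{unmatched} if this bijection does not pair it with a token of the same counter. We demand that $C'$ carry the next state. For each counter, the numbers of unmatched tokens in $C$ and $C'$ must be $(0,0)$, $(0,1)$ or $(1,0)$, according as the counter is unchanged, incremented or decremented. Odd cells are treated in the same way with $F_2$ and $F_1$.

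All this is expressible, since \FO{} can say that a cell has no element, or exactly one, with a definable property. By induction, a model contains cells encoding the successive configurations of the run, so the machine does not halt. Conversely, an infinite run gives a model with one cell for each configuration.
\end{proof}

\begin{proof}[Proof of the negative half of Theorem~\ref{main}]
Let $X$ be a set of special symbols. Every structure for the hierarchy induced on $X$ expands to an $\cH$-structure. To see this, interpret each special $R$ as the intersection of all relations $S$ such that $R\sqsubseteq S$ and $S$ is a symbol of $X$ or its converse. An empty intersection is the universal relation. The resulting relations are transitive, satisfy all inclusions, and agree with the given ones on $X$. So it suffices to find an undecidable induced hierarchy.

If (F3) occurs, use \cite{KT09}, stating in the sentence that one of the two relations is an equivalence. If (F3) does not occur but (F1) or (F2) does, then the symbols involved are symmetric, and we use \cite{KO12} or Proposition~\ref{twochains}. If (F4) occurs, neither of its two symbols is symmetric. After replacing $S$ by its converse if necessary, the induced hierarchy is that of Theorem~\ref{nested}.
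\end{proof}

\section{Discussion}\label{disc}

Charts need not be discrete or periodic, and the witnesses need not be confined to finite segments. This is why the obstacle to narrow models found in \cite{ST18} does not arise here. The method also reaches conditions that are not first-order. Call a preorder \emph{well-founded} if its strict part has no infinite descending chain.

\begin{theorem}
Let $\cH$ be tame. Satisfiability remains decidable if each non-symmetric symbol may also be required to be well-founded, or instead to have a well-founded converse.
\end{theorem}

\begin{proof}
Theorem~\ref{order} holds for well-founded solutions. Indeed, in Lemma~\ref{necessary} we can choose $\prec$ to be a well-order. Being a well-order is a monadic second-order property, and in Lemma~\ref{sufficient} the relation $u<v$ implies $p_u\prec p_v$. Lemma~\ref{linkedorder} carries over, because it replaces points by finite sets. The converse case is dual.

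Now use induction on the number of symbols, for ordinary sentences. Countable models still suffice. If all symbols are symmetric, apply Theorem~\ref{main}. Otherwise, by (F3), there is a greatest non-symmetric symbol $T$, and it is comparable with all symbols.

If $T$ is maximal, proceed as in Section~\ref{one}. There are finitely many shapes, and their admissibility is decidable by induction.

Otherwise let $\mathcal S$ be the hierarchy of symbols strictly above $T$, all of which are symmetric. Let $G$ be their intersection, and take the $G$-classes as blocks. All remaining special relations are contained in $G$. By induction we can compute the shapes covered by models of $\pin$ over these remaining symbols. By Lemma~\ref{blocks}, it remains to decide whether some $\mathcal S$-structure has a linkage using only these shapes. This is the satisfiability of an \FO-sentence over $\mathcal S$, which is decidable by Theorem~\ref{main}.
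\end{proof}

\subsection*{Outlook}
Our procedure for two maximal symbols is an enumeration, so Theorem~\ref{main} comes with no complexity bound. We do not know whether every tame hierarchy is decidable in elementary time.

We have not classified finite satisfiability. Lemma~\ref{scheme} repeats vertices infinitely often, and a finite version would need control over the exact numbers of cliques at each level. We ask whether the boundary is the same in the finite. It would also be natural to extend the classification to hierarchies in which some relations are declared total, which would bring in linear orders.

\end{document}
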